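\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\Mer}{\operatorname{Mer}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1:}\ }
\newcommand{\eop}{\ $\blacksquare$\par\medskip}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}
  {\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
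\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Holography principle for ample rational curves:\\[2mm]
a correction and a short proof}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S$ be a smooth rational curve with ample normal bundle in a simply
connected complex manifold $M$, which is covered by smooth deformations
of $S$. Verbitsky's holography principle asserts that meromorphic
functions and sections of vector bundles extend from a neighbourhood
of $S$ to $M$. We show that in this generality both assertions are
false. They become true if the covering curves are ample and those
through a general point form a connected family. This includes the
twistor spaces of all simply connected manifolds. The proof treats
functions and bundles together, and consists of two applications of an
elementary lemma of Hartogs type. For quasiprojective $M$, the
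connectedness condition is also necessary.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Neighbourhoods of ample rational curves}

How much of a complex manifold $M$ is visible from a neighbourhood of
one rational curve? A smooth rational curve $S\subset M$ is {\bf ample}
if its normal bundle is a sum of line bundles of positive degree, and
it is {\bf a quasiline} if all these degrees equal 1. Let us say that
{\bf holography holds for $(M,S)$} if, for every connected open
$U\supset S$,
\begin{description}
\item[(i)] the restriction $H^0(M,B)\arrow H^0(U,B)$ is bijective for
all holomorphic vector bundles $B$ on $M$, and
\item[(ii)] the restriction of meromorphic functions
$\Mer(M)\arrow\Mer(U)$ is bijective.
\end{description}

The main theorem of Verbitsky's paper \cite[Theorem 1.1]{V} states that
holography holds whenever $S$ is ample, $M$ is simply connected, and
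smooth deformations of $S$ cover $M$. In \cite[Theorems 3.1, 3.4]{V} the
covering curves are required to be ample as well. Three arguments are
given there: interpolation for line bundles, interpolation for
meromorphic functions, and a sketch by Kaledin, based on
$\mathcal D$-modules, for bundles of higher rank.

Our aim is to replace these by one short argument. However, the theorem
cannot be proved at its stated strength, because it is false.

\begin{theorem}\label{false}
There are simply connected manifolds $M$ with an ample rational curve
$S$, of each of the following two kinds, for which (ii) fails, and (i)
fails for a line bundle.
\begin{description}
\item[(a)] $M$ is a projective threefold covered by smooth deformations
of $S$.
\item[(b)] $M$ is a quasiprojective sixfold covered by smooth, ample
deformations of $S$.
\end{description}
\end{theorem}

\step{Proof} See Subsections \ref{threefold} and \ref{hilb}.\eop

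Example (a) is a variation on a known way of producing quasilines with
non-extendable functions, by taking finite quotients of $\CP^n$
(see \cite{BBI} and \cite[Section 5]{IN}). Example (b) is related to
Koll\'ar's examples on the symmetric square of $\CP^n$
\cite[Example 3]{Ko2}. The additional point in both is that the curves
cover the whole of a simply connected manifold.

\subsection{The corrected holography principle}

Let $\HH$ be the complex manifold of all holomorphic embeddings
$u:\CP^1\arrow M$ with ample image, and put $\ev_a(u):=u(a)$. The
parametrizations of $S$ lie in one connected component of $\HH$, denoted
by $\HH_S$.

\begin{definition}
A subset $T\subset\HH$ is {\bf a sweeping family} if the map
$\ev_0:T\arrow M$ is open and surjective, and its fibre $T_x$ is
connected for all $x$ in a dense subset of $M$.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a simply connected complex manifold, and $S$ the image of a
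member of a sweeping family. Then holography holds for $(M,S)$.
\end{theorem}

\step{Proof} See Section \ref{holography}.\eop

For $T=\HH_S$ the map $\ev_0$ is always open, and its surjectivity is
the covering hypothesis of \cite[Theorems 3.1, 3.4]{V}. So the only
addition to these two theorems is the connectedness of the family of
curves through a general point. In the algebraic case, nothing weaker
will do.

\begin{theorem}\label{iff}
Let $M$ be a simply connected quasiprojective manifold, covered by the
curves of $\HH_S$. Then holography holds for $(M,S)$ if and only if the
general fibre of $\ev_0:\HH_S\arrow M$ is connected.
\end{theorem}

\step{Proof} Combine Theorem \ref{main} with
Proposition \ref{necessary}.\eop

The reason for Theorem \ref{main} is the following. Move a curve keeping
one point $p$ on it fixed. A function given near the initial curve is
then known near $p$ on every curve of the family. In the total space of
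the family this is a Hartogs figure, so the function extends to all the
curves. By ampleness, a second point of the curve sweeps out an open set
$Q$ which does not depend on the function. Repeating the argument with
$Q$ in place of $p$, we reach all nearby curves.

Several of these ideas have earlier sources. Extension along curves
which meet a given one, followed by monodromy, is the strategy of
\cite{V}. Proposition \ref{local} is a convergent counterpart of the flat
connection on formal sections in Kaledin's appendix to \cite{V}.
Continuation of meromorphic functions along families of spheres was
used by Ivashkovich and Shevchishin \cite{IS}, and a local form of (ii)
for surfaces was proved by Lvovski \cite{Lv} by birational methods.
Irreducibility of the family of curves through a general point is
Koll\'ar's condition for the Lefschetz property
\cite[Theorem 5, Corollary 6]{Ko2}; in \cite{Ko1} he relates such
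properties to meromorphic functions.

The proof below needs no direct images, formal completions,
$\mathcal D$-modules or finiteness theorems. Beyond elementary facts, it
uses Kodaira's theorem on deformations of submanifolds and the
triviality of vector bundles on a product of discs and planes.

\subsection{Twistor spaces}

For twistor lines, which are the main concern of \cite{V}, no additional
hypothesis is needed.

\begin{corollary}\label{twistor}
Holography holds for $(M,S)$ in the following cases.
\begin{description}
\item[(a)] $M=\Tw(X)$ is the twistor space of a simply connected
hyperk\"ahler, hypercomplex, quaternionic or 4-dimensional
anti-selfdual manifold $X$, compact or not, and $S$ is a fibre of
$\Tw(X)\arrow X$.
\item[(b)] $M$ is simply connected, a connected Lie group acts on it
transitively by biholomorphisms, and $S$ is any ample rational curve.
\end{description}
\end{corollary}

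\step{Proof} Apply Theorem \ref{main} to the families of
Claim \ref{families}.\eop

\section{Families of ample rational curves}

\subsection{The space of parametrized curves}

For $u\in\HH$, the bundle $u^*TM$ is an extension of the normal bundle by
$\calo(2)$. Hence it is ample, and
\[ H^1(u^*TM)=H^1(u^*TM\otimes\calo(-2))=0. \]
Kodaira's theorem \cite{Kod} says that the deformations of a compact
submanifold whose normal bundle $N$ has $H^1(N)=0$ form a manifold with
tangent space $H^0(N)$. Apply it to the graph of $u$. We find that $\HH$,
with the compact-open topology (see \cite{Do}), is a complex manifold
with $T_u\HH=H^0(u^*TM)$. The differential of $\ev_a$ is the evaluation
of sections at $a$. By the second vanishing above, the values of a
section at two points can be prescribed at will. Therefore the maps
\begin{equation}\label{subm}
(\ev_0,\ev_\infty):\HH\arrow M\times M,\qquad
e:\HH\times\CP^1\arrow M,\quad e(u,z)=u(z),
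\end{equation}
are holomorphic submersions. This is the only use of ampleness in the
proof of Theorem \ref{main}.

\subsection{Examples of sweeping families}

\begin{claim}\label{families}
In both cases of Corollary \ref{twistor}, $M$ is simply connected and
$S$ is the image of a member of a sweeping family.
\end{claim}

\step{Proof of (a)} The projection $\Tw(X)\arrow X$ is a smooth
$\CP^1$-bundle with structure group $SO(3)$, and its fibres are
quasilines (\cite{AHS}, \cite{Sa}). In particular, $\Tw(X)$ is simply
connected. Let $T$ consist of all holomorphic parametrizations of the
fibres. Then $\ev_0:T\arrow\Tw(X)$ is a locally trivial fibration. Its
fibre is the stabilizer of $0$ in $PGL(2,\C)$, which is connected.

\step{Proof of (b)} The map $\ev_0:\HH_S\arrow M$ is equivariant, hence
a locally trivial fibration. Its total space is connected and its base
is simply connected, so its fibres are connected.\eop

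\section{Holography principle for sweeping families}\label{holography}

\subsection{Reduction to a local statement}

Let $\F$ be either the sheaf of holomorphic sections of $B$, or the
sheaf of meromorphic functions on $M$. We write $f_x$ for the germ of a
section $f$ at $x$, and $|\F|\arrow M$ for the \'etal\'e space of all
germs. By the identity theorem, $|\F|$ is Hausdorff.

\begin{definition}
Let $h:Y\arrow M$ be a continuous map. {\bf A germ along $h$} is a
continuous lift $\phi:Y\arrow|\F|$ of $h$, that is, a section of the
sheaf $h^{-1}\F$. For $u\in\HH$, put
\[ K_u:=\{\phi(0):\ \phi\text{ is a germ along }u\}\subset\F_{u(0)}. \]
\end{definition}

We derive Theorem \ref{main} from the fact that the sets $K_u$ are
locally constant, in the following sense.

\begin{proposition}\label{local}
Every point of $\HH$ has an open neighbourhood $\Delta$ for which there
is a set $A$ of sections of $\F$ over $\ev_0(\Delta)$ such that
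\[ K_u=\{f_{u(0)}:\ f\in A\}\qquad\text{for all }u\in\Delta. \]
\end{proposition}

\step{Proof of Theorem \ref{main}, assuming Proposition \ref{local}.
Step 1}
Let $T$ be the sweeping family. We show that, for $u\in T$, the set
$K_u$ depends only on $u(0)$. By Proposition \ref{local}, it is locally
constant on each fibre $T_y$, hence constant if $T_y$ is connected.

Now let $x$ be arbitrary, let $u,u'\in T_x$, and take the corresponding
pairs $(\Delta,A)$ and $(\Delta',A')$. Choose a connected open $V\ni x$
inside the open set $\ev_0(\Delta\cap T)\cap\ev_0(\Delta'\cap T)$, and a
point $y\in V$ with connected $T_y$. The sets $A$ and $A'$ have the same
germs at $y$. By the identity theorem $A|_V=A'|_V$, and so $K_u=K_{u'}$.

\step{Step 2} Put $K:=\bigcup_{u\in T}K_u\subset|\F|$. By Step 1, the
part of $K$ over $V$ is the union of the graphs of the sections in
$A|_V$. These graphs are open and pairwise disjoint. Since $\ev_0(T)=M$,
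the map $K\arrow M$ is a covering. It is trivial, as $M$ is simply
connected. Thus each element of $K$ is the germ of a global section.

Let $u\in T$ parametrize $S$, and let $f\in\F(U)$. Then
$f_{u(0)}\in K_u$, so some global section has the same germ as $f$ at
$u(0)$. By the identity theorem it extends $f$, and the extension is
unique.\eop

\subsection{The local holography principle}

The analytic input is the next lemma, proved in Subsection \ref{cross}.

\begin{lemma}\label{hartogs}
Let $D$ be a polydisc and $h:D\times\CP^1\arrow M$ a holomorphic
submersion. For $d\in D$ and $a\in\CP^1$, consider {\bf the cross}
\[ Y=(\{d\}\times\CP^1)\cup(D\times\{a\}). \]
Then every germ along $h|_Y$ extends to a germ along $h$.
\end{lemma}

\step{Proof of Proposition \ref{local}}
By \eqref{subm}, a given point of $\HH$ has a neighbourhood
$\Delta=P\times Q\times R$, a product of polydiscs with $P,Q\subset M$,
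such that
\[ e(p,q,r;0)=p,\qquad e(p,q,r;\infty)=q. \]
Take any $u=(p_0,q_0,r_0)\in\Delta$ and any germ $\phi$ along $u$. We
first extend $\phi$ from $\{u\}\times\CP^1$ to $\Delta\times\CP^1$.

\step{Step 1} Represent $\phi(0)$ by a section $f$ over a small polydisc
$P'\subset P$ around $p_0$, and put $D=P'\times Q\times R$. Together with
$\phi$, the rule $(p,q,r;0)\mapsto f_p$ defines a germ along $e$ on the
cross $(\{u\}\times\CP^1)\cup(D\times\{0\})$. Lemma \ref{hartogs} extends
it to a germ $\Phi$ on $D\times\CP^1$. Then
$g_q:=\Phi(p_0,q,r_0;\infty)$ is a section of $\F$ over the whole of $Q$,
and $g_{q_0}=\phi(\infty)$.

\step{Step 2} Together with $\phi$, the rule $(p,q,r;\infty)\mapsto g_q$
defines a germ along $e$ on the cross
$(\{u\}\times\CP^1)\cup(\Delta\times\{\infty\})$. Lemma \ref{hartogs}
extends it to $\Delta\times\CP^1$.

\step{Step 3} For any germ $\Psi$ along $e|_{\Delta\times\CP^1}$, the
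element $\Psi(p,q,r;0)$ of the discrete set $\F_p$ does not depend on
$(q,r)$. Hence it defines a section of $\F$ over $P$. Let $A$ be the set
of all sections obtained in this way. Restricting $\Psi$ to
$\{u\}\times\CP^1$, we see that their germs at $u(0)$ belong to $K_u$. By
Step 2, they exhaust $K_u$.\eop

\subsection{Extension from a cross}\label{cross}

Lemma \ref{hartogs} is a consequence of the classical theorems of
Hartogs and E.~E.~Levi \cite{Le}. Since the fibres are rational, it also
has a short direct proof. Step 3 below is an infinitesimal form of the
interpolation used in \cite{V}.

\step{Proof of Lemma \ref{hartogs}. Step 1}
Let $\G$ be the sheaf of holomorphic sections of $h^*B$, or of
meromorphic functions on $D\times\CP^1$, according to the case. Pullback
embeds $h^{-1}\F$ into $\G$. Choose local coordinates in which $h$ is a
projection, and a frame of $h^*B$ coming from $M$. Then $h^{-1}\F$
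consists of the sections whose derivatives along the fibres of $h$
vanish. By the identity theorem, a global section of $\G$ which belongs
to $h^{-1}\F$ at one point does so everywhere.

A section of a sheaf over a closed subset of a manifold extends to a
neighbourhood \cite[II.3.3.1]{Go}. So our germ is represented by some
$F\in\G(W)$, with $W\supset Y$ open and connected. It suffices to find a
global section of $\G$ equal to $F$ near $D\times\{a\}$.

\step{Step 2 (vector bundles)}
Choose the coordinate $z$ on $\CP^1$ so that $a=\infty$, and trivialize
$h^*B$ on the contractible Stein manifold $D\times\C$ (\cite{Gr}). For
$|z|$ large, locally uniformly in $s\in D$, we have a Laurent expansion
\[ F(s,z)=\sum_{j\in\mathbb Z}c_j(s)z^j \]
with $c_j$ holomorphic on $D$. For $s$ near $d$, the function
$F(s,\cdot)$ is entire. So the $c_j$ with $j<0$ vanish near $d$, and
therefore on $D$. The remaining power series converges locally uniformly
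on $D\times\C$. Gluing its sum with $F$ near $D\times\{\infty\}$ gives the
required section.

\step{Step 3 (meromorphic functions)}
Now let $a=0$. There is a small polydisc $D'\subset D$, close to $d$,
such that the lines $\{s\}\times\CP^1$, $s\in D'$, lie in $W$ and are not
contained in the pole divisor of $F$. This divisor has the same degree
$k$ on all of them, so $F(s,\cdot)$ is a rational function of degree at
most $k$. Thus the functions
\begin{equation}\label{wr}
1,\ z,\ \dots,\ z^k,\ F,\ zF,\ \dots,\ z^kF
\end{equation}
are linearly dependent on each of these lines. Their Wronskian with
respect to $z$ vanishes on $D'\times\C$, hence on the connected set
$W\cap(D\times\C)$.

Elements of a differential field with zero Wronskian are linearly
dependent over its constants \cite[Chapter III]{Ka}. Apply this to the
field of meromorphic functions defined near $D\times\{0\}$, with the
derivation $\partial/\partial z$. Its field of constants is $\Mer(D)$. A
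linear relation between the functions \eqref{wr} expresses $F$ as a
quotient of two elements of $\Mer(D)[z]$, and such a quotient is
meromorphic on $D\times\CP^1$. This proves the lemma, and with it
Theorem \ref{main}.\eop

\section{Manifolds without holography}

Both counterexamples rest on the following observation.

\begin{claim}\label{obstruction}
Let $\pi:N\arrow M$ be a local biholomorphism of connected manifolds,
injective on a smooth rational curve $C$, and put $S=\pi(C)$. Let $B$ be
a line bundle on $M$, and $b_0,b_1$ non-zero sections of $\pi^*B$ such
that $b_1/b_0\notin\pi^*\Mer(M)$. Then both (i) and (ii) fail for
$(M,S)$.
\end{claim}

\step{Proof} As $C$ is compact, $\pi$ maps a connected neighbourhood of
$C$ isomorphically onto some $U\supset S$. Transport $b_0$, $b_1$ and
$b_1/b_0$ to $U$. If one of them extends to $M$, then by the identity
theorem the original on $N$ is the pullback of this extension. Hence
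$b_1/b_0$ does not extend, and $b_0,b_1$ cannot both extend.\eop

\subsection{A projective threefold}\label{threefold}

\step{Proof of Theorem \ref{false} (a). Step 1}
Let $M$ be the set of triples $x,y,(s,t)$ of non-zero vectors in $\C^2$,
modulo the relation
\[ (x,y,s,t)\sim(\lambda x,\ \mu y,\ \nu\lambda^2s,\ \nu\mu^2t),
\qquad\lambda,\mu,\nu\in\C^*. \]
This is the projectivization of $\calo(2,0)\oplus\calo(0,2)$ over
$\CP^1\times\CP^1$, a simply connected projective threefold. Let
$N=\{[x:y]\in\CP^3:\ x\neq0,\ y\neq0\}$ be the complement of two skew
lines, and put
\[ \pi:N\arrow M,\qquad [x:y]\mapsto[x,y,1,1]. \]
This is an unramified double covering of $\{st\neq0\}$, with deck
transformation $[x:y]\mapsto[x:-y]$. The line $C=\{y=x\}$ is disjoint
from its transform $\{y=-x\}$. Therefore $\pi$ is injective on $C$, and
$S=\pi(C)$ is a quasiline.

\step{Step 2} For $g\in GL(2,\C)$ and $[s:t]\in\CP^1$, the map
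$[x]\mapsto[x,gx,s,t]$ is a section of the projection $M\arrow\CP^1$ given
by $[x]$. Its image is thus a smooth rational curve. These curves form a
holomorphic family with connected base $GL(2,\C)\times\CP^1$. The family
contains $S$ and covers $M$.

\step{Step 3} Let $B$ be the pullback of $\calo(1)$ under the same
projection. Then $\pi^*B=\calo_{\CP^3}(1)|_N$, and the coordinates
$x_0,y_0$ are sections of this bundle. Their ratio changes sign under the
deck transformation, so Claim \ref{obstruction} applies.\eop

\begin{remark}
The divisors $\{s=0\}$ and $\{t=0\}$ have degree $0$ on $S$. A smooth
deformation of $S$ which meets one of them is contained in it. Its normal
bundle then has a quotient of degree $0$, and is not ample. It follows
that the members of $\HH_S$ lift to lines in $N$. The fibre of $\HH_S$
over $\pi(n)$ is a Zariski open set of parametrized lines through $n$,
hence connected. So, even when the connectedness condition holds, it is
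not enough to cover $M$ by smooth deformations.
\end{remark}

\subsection{Three points in the plane}\label{hilb}

Let $X=\CP^2$, and let $X^{[k]}$ be the Hilbert scheme of its subschemes
of length $k$. It is a projective manifold of dimension $2k$ (\cite{F}).
It is rational, hence simply connected. The subschemes of length 3
supported at a single point form a closed subvariety of dimension 4
(\cite{Br}).

\step{Proof of Theorem \ref{false} (b). Step 1}
Let $M\subset X^{[3]}$ be the complement of this subvariety. We have
removed a set of complex codimension 2, so $M$ is simply connected. Put
\[ N=\{(p,\xi)\in X\times X^{[2]}:\ p\notin\xi\},\qquad
\pi(p,\xi)=p\sqcup\xi\in M. \]
Disjoint subschemes deform independently, so $\pi$ is a local
biholomorphism. It is surjective, because a disconnected scheme of length
3 has a component of length 1.

\step{Step 2} Take a smooth conic $\Gamma\subset X$, a map
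$g:\Gamma\arrow\CP^1$ of degree 2, and a linear embedding
$\ell:\CP^1\arrow X$, such that
\begin{equation}\label{avoid}
\ell(g(w))\neq w\qquad\text{for all }w\in\Gamma.
\end{equation}
Such triples form a Zariski open subset of an irreducible variety, hence
a connected family. Each of them gives a curve
\[ v:\CP^1\arrow N,\qquad v(z)=(\ell(z),\xi(z)),\quad \xi(z):=g^{-1}(z). \]
The map $u=\pi\circ v$ is an immersion, since $\ell$ is. It is also
injective. Indeed, for $z\neq z'$ the schemes $\xi(z)$ and $\xi(z')$ are
disjoint, so $u(z)=u(z')$ would put the length 2 scheme $\xi(z)$ inside
the reduced point $\ell(z')$.

\step{Step 3} These curves cover $N$, so their images cover $M$. Given
$(p,\xi)\in N$, choose a smooth conic $\Gamma$ containing $\xi$ but not
$p$, a map $g$ with $g^{-1}(0)=\xi$, and $\ell$ with $\ell(0)=p$. Condition
\eqref{avoid} says that $\ell^{-1}(w)\neq g(w)$ at the one or two points
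$w$ where the line meets $\Gamma$. Since $\ell^{-1}(w)\neq0$, this holds
after a general reparametrization of $\ell$ fixing $0$.

\step{Step 4} All these curves are ample. We have
$u^*TM=\ell^*TX\oplus\xi^*TX^{[2]}$, and the first summand is
$\calo(2)\oplus\calo(1)$. The map $\xi$ parametrizes a line in the plane
$\Gamma^{[2]}\cong\CP^2$. This plane is the zero scheme in $X^{[2]}$ of
the section, given by the equation of $\Gamma$, of the rank 2 bundle with
fibre $H^0(\eta,\calo_X(2)|_\eta)$ at $\eta$. So the normal bundle of
$\Gamma^{[2]}$ restricts to our line as
\[ g_*(\calo_X(2)|_\Gamma)=g_*g^*\calo(2)=\calo(2)\otimes g_*\calo_\Gamma
=\calo(2)\oplus\calo(1). \]
Thus $\xi^*TX^{[2]}$ is an extension of $\calo(2)\oplus\calo(1)$ by itself.
Hence $u^*TM$ is ample, and so is its quotient, the normal bundle of $u$.
Let $S$ be the image of any of the maps $u$.

\step{Step 5} Consider the morphism
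$X^{[k]}\arrow\mathbb P(\Sym^k\C^3)$ which sends a scheme to the product
of its points, counted with multiplicities. Let $B_k$ be the pullback of
$\calo(1)$. Multiplication is bilinear, so
$\pi^*B_3=\calo_X(1)\boxtimes B_2$ on $N$. Take a non-zero section $b$ of
$B_2$, and let $p_0,p_1$ be two homogeneous coordinates of $p$. The ratio
of the sections $p_1b$ and $p_0b$ of $\pi^*B_3$ is $p_1/p_0$. It takes
three different values on a general fibre of $\pi$, so
Claim \ref{obstruction} applies.\eop

\begin{remark}
This example locates the gap in \cite{V}. In Step 2 of the deduction of
Theorem 3.1 there, the domain of existence of a section is shown to map
onto $M$, and is then taken to be a covering of $M$. A surjective local
biholomorphism need not be a covering. Our $\pi$ has three sheets over
the reduced schemes and one over the others. The other two branches of
$p_1/p_0$ ramify when their points collide.
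\end{remark}

\subsection{Necessity of the connectedness condition}

The next argument is the analogue for meromorphic functions of
\cite[Example 3.3]{Ko2}.

\begin{proposition}\label{necessary}
Let $S$ be an ample rational curve in a connected quasiprojective
manifold $M$. If the general fibre of $\ev_0:\HH_S\arrow M$ is
disconnected, then (ii) fails for some $U$.
\end{proposition}

\step{Proof} Here $Z=\HH_S\times\CP^1$ is a smooth irreducible algebraic
variety, and $e:Z\arrow M$ is a smooth morphism. The projection
$e^{-1}(x)\arrow\CP^1$ is $PGL(2,\C)$-equivariant. It is therefore a
locally trivial fibration, with fibre $(\HH_S)_x$ and simply connected
base. So the general fibre of $e$ is disconnected too. Consequently, there
is a rational function $g$ on $Z$ which is algebraic of degree $m>1$ over
the field $\C(M)$. On a general fibre of $e$, it takes as values all $m$
roots of its minimal polynomial.

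Differentiating the minimal equation, we see that the derivatives of $g$
along the fibres of $e$ vanish. As in Step 1 of the proof of
Lemma \ref{hartogs}, $g$ is a germ along $e$. Restrict it to
$\{u\}\times\CP^1$, where $u$ parametrizes $S$. This gives a section over
$S$ of the sheaf of meromorphic functions on $M$, represented by some
$f\in\Mer(U)$ with $U\supset S$ connected. If $f$ extended to $M$, the
identity theorem would give $g=e^*f$. Then $g$ would be constant on a
general fibre of $e$, a contradiction.\eop

\end{document}
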